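\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fsl{\mathfrak{sl}}
\def\fA{\mathfrak{A}}
\def\fD{\mathfrak{D}}
\def\fE{\mathfrak{E}}
\def\fP{\mathfrak{P}}
\def\U{\mathsf{U}}
\def\la{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
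\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\title{Defining algebras for quantum link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The Jones, HOMFLY-PT and Kauffman polynomials can be described without
mentioning an $R$-matrix. Each of them is a Markov trace on a tower of
finite-dimensional quotients of the group algebras $KB_n$ of the braid groups.
This tower is cut out by a few relations which do not depend on $n$, and these
relations suffice to compute the invariant. In 2012, Marin and Wagner
\cite{MW} proposed such a \emph{defining algebra} for the Links--Gould
polynomial. They found relations on $2$, $3$ and $4$ strands whose quotient is
finite-dimensional for all $n$, and they conjectured that every relation
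satisfied by the $R$-matrix follows from these. Their method rests on the
finiteness of the cubic Hecke algebras on at most $5$ strands, and it is not
available for an $R$-matrix with many eigenvalues.

We show here that the existence of a defining algebra is a general fact about
quantum groups. We consider pairs $(\g,V)$ of the following two kinds.
\begin{itemize}
\item[(L)] $\g$ is a complex semisimple Lie algebra, and $V$ is any
finite-dimensional simple $\g$-module.
\item[(S)] $\g=\fsl(m|p)$ with $m>p\geq1$, and $V$ is any finite-dimensional
Kac module whose continuous parameter is generic.
\end{itemize}
Case (L) gives the Reshetikhin--Turaev invariants of all types and all
colours. Case (S) gives the Links--Gould polynomial, its coloured versions
\cite{COLLG}, and the higher invariants of \cite{DEWIT,GP} attached to
$\fsl(m|p)$. Let $K=\C((h))$, and let $E_n$ be the centralizer algebra, over
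$K$, of the quantum group in the $n$-th tensor power of the quantized module.
The $R$-matrix defines a morphism $KB_n\to E_n$, whose image we denote $A_n$.
Our main result is the following (see section \ref{sectinductive}).

\begin{theor}\label{theopres}
Assume that we are in case \textup{(L)}, or in case \textup{(S)} with $p=1$.
There exist an integer $N$ and finitely many $r_1,\dots,r_k\in KB_N$ such that
$$
A_n=KB_n/(r_1,\dots,r_k)\qquad\text{for all } n\geq N.
$$
\end{theor}

For Lie algebras, these relations also characterize the link invariant (see
section \ref{sectmarkov}). Let $\theta$ be the scalar by which the ribbon
twist acts on $V$, let $[V]$ be the quantum dimension of $V$, and let
$s_1,s_2,\dots$ be the Artin generators.

\begin{theor}\label{theomarkov}
In case \textup{(L)}, let $z\in K^\times$. A non-zero family of traces
$\Tr_n:A_n\to K$, $n\geq1$, satisfying
$$
\Tr_{n+1}(xs_n^{\pm1})=\theta^{\pm1}\Tr_n(x),\qquad
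\Tr_{n+1}(x)=z\Tr_n(x)\qquad(x\in A_n)
$$
exists exactly when $z=[V]$. It is then a multiple of the quantum trace.
\end{theor}

Thus, for every simple module of every semisimple Lie algebra, the
Reshetikhin--Turaev invariant is determined by finitely many skein relations
between braids, together with the values of a curl and of a trivial component.
For superalgebras we obtain a complete set of relations between tangles, with
no restriction on $p$ (see section \ref{sectskein}). We call $n$-tangle a
framed oriented tangle with $n$ ends at the bottom and $n$ ends at the top,
all of them pointing upwards.

\begin{theor}\label{theoskein}
In case \textup{(S)}, there is a finite set of skein relations such that, for
all $n\geq1$, the Reshetikhin--Turaev functor induces an isomorphism from the
skein module of $n$-tangles onto $E_n$. Up to a scalar, the Links--Gould
invariant attached to $(\g,V)$ is the only invariant of framed oriented links
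which satisfies them.
\end{theor}

Marin and Wagner proved that $A_n=E_n$ for the Links--Gould polynomial, and
Lehrer and Zhang \cite{LZ} proved it for the strongly multiplicity free modules
of Lie algebras. This equality usually fails. The algebra $A_2$ is always
commutative, and $A_3\neq E_3$ already for the $\fsl_d$-module $\Lambda^2\C^d$,
$d\geq7$ (see \cite{MAXCUBIC}). No description of the simple $A_n$-modules is
known in general, and this is the main difficulty in theorem \ref{theopres}.
We prove that the failure is confined to the modules which have appeared in
the last few tensor powers (see section \ref{sectimage}).

\begin{theor}\label{theosurj}
In case \textup{(L)}, assume that $\g$ is simple and that no non-trivial
diagram automorphism fixes the highest weight of $V$. There is an integer $c$
such that, for all $n\geq c$, the algebra $A_n$ contains the matrix block of
$E_n$ attached to every simple module which occurs in $V^{\otimes(n-c)}$.
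\end{theor}

In particular, the multiplicity spaces of these modules are absolutely
irreducible and pairwise non-isomorphic representations of $B_n$.

For the vector representations of the classical Lie algebras, theorem
\ref{theopres} is known in an explicit form through the Hecke and
Birman--Wenzl--Murakami algebras (see \cite{JIMBO,BW,HX,LZBRAUER}). For the
simple modules of $\fsl_2$, a presentation of $A_3$ is given in \cite{CPVZ}.
For the Links--Gould polynomial, the dimension of $A_n$ was computed in
\cite{ANGHEL}, and the relations of \cite{MW} were made explicit and turned
into an algorithm in \cite{SKEINLG}. A different line of work presents
categories of representations by \emph{webs}, that is by allowing graphs with
vertices and with edges of several colours
\cite{KUP,CKM,BERT,BER,GY}; see also \cite{KT} for planar algebras of finite
depth. These results concern all the intertwiners, and a finite presentation
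does not pass to a subalgebra. We know of no earlier result on the kernel of
$KB_n\to E_n$ which applies to an arbitrary highest weight.

As in \cite{MW}, we pass to infinitesimal braids and we study $A_n$ as an
$A_{n-1}$-bimodule. The new point is that this bimodule is controlled by a
problem in invariant theory. Let $\MM$ be the monoid of the $g\in\End(V)$ such
that $g\otimes g$ commutes with the Casimir tensor. We show that the image of
such a $g$ is the sum of the weight spaces along a face of a weight polytope of
$V$. By Hilbert's theorem on the null cone, this forces the bimodules to be
generated and presented on a bounded number of strands. The coordinate ring of
$\MM$ is the bialgebra of \cite{FRT}. The device of turning a sequence of
representations of symmetric groups into a module over a polynomial ring is
borrowed from \cite{SNOWDEN,CEF}, and reading a finite presentation as an
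inductive description goes back to \cite{PUTMAN}.

The proof gives no usable value for $N$. In particular, it does not show that
$N=4$ for the Links--Gould polynomial, which is the precise conjecture of
\cite{MW}. The assumption $p=1$ is needed only in proposition \ref{propfaces}.

\begin{question}
How does the least possible $N$ depend on $(\g,V)$? Does theorem
\ref{theopres} hold for $p\geq2$?
\end{question}

\section{Quantum definitions and classical limits}

Tensor products are taken in the category of superspaces, with the usual sign
rule; in case (L) everything is even. A product of subspaces of an algebra
always means the linear span of the products.

\subsection{The pair $(\g,V)$}

In case (L), we fix an invariant form on $\g$ which is a positive rational
multiple of the Killing form on each simple ideal. We allow $\g=0$, and $V$
need not be faithful.

In case (S), the invariant form is $\mathrm{str}(xy)$. The even part is
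$\g_{\bar0}=\fsl_m\oplus\fsl_p\oplus\C\zeta$, where
$\zeta=\mathrm{diag}(p,\dots,p\,|\,m,\dots,m)$. The odd part is the sum of the
upper block $\g_+$ and of the lower block $\g_-$. Let $V_0$ be a
finite-dimensional simple $\fsl_m\oplus\fsl_p$-module, on which we let $\zeta$
act by a scalar $\alpha$ and $\g_+$ by $0$. The Kac module is the induced
module $V=\Lambda(\g_-)\otimes V_0$. The element $\zeta$ acts on
$\Lambda^k(\g_-)\otimes V_0$ by $\alpha+k(m-p)$, so its eigenvalues determine
the parity. We take for $\alpha$ a large transcendental real number. Then
$e^h$, $e^{\alpha h}$ and $e^{\alpha^2h}$ are algebraically independent, so
this choice amounts to treating the parameters of the $R$-matrix as
indeterminates. The module $V$ is typical. It is therefore simple, and
projective among the finite-dimensional $\g$-modules which are semisimple over
$\g_{\bar0}$ (see \cite{KAC}).

In both cases, let $t\in\End(V\otimes V)$ be the action of the Casimir tensor,
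and let $\tau$ be the flip. We write $t_i,\tau_i$ for their action on the
factors $i,i+1$ of $V^{\otimes n}$. We consider the algebras of even operators
$$
\fP_n=\C\langle\tau_i\rangle\ \subset\ \fA_n=\C\langle\tau_i,t_i\rangle\
\subset\ \fE_n=\End_\g(V^{\otimes n}).
$$
We let $G_0\subset\GL(V)$ be the group generated by the scalars and by
$\exp\g_{\bar0}$. It is a connected reductive algebraic group, it contains the
parity operator, and it commutes with $\fE_n$.

\begin{lemma}\label{lemss}
The $\g$-module $V^{\otimes n}$ and the algebras $\fP_n,\fA_n,\fE_n$ are
semisimple.
\end{lemma}

\begin{proof}
The module $V$ has a positive definite Hermitian form which is contravariant
for an anti-involution $\dagger$ of $\U\g$ preserving $\g$ and fixing the
Casimir element. In case (L) it comes from the compact real form. In case (S),
$\dagger$ is the conjugate transpose. For matrix units $x,y\in\g_+$ we have
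$[x,y^\dagger]\equiv\delta_{x,y}\,\zeta/mp$ modulo $\fsl_m\oplus\fsl_p$. Hence
the contravariant form on $\Lambda^k(\g_-)\otimes V_0$ is $(\alpha/mp)^k$ times
a fixed positive definite form, up to $O(\alpha^{k-1})$, and it is positive
definite for $\alpha$ large.

For the product form on $V^{\otimes n}$, the image of $\g$ is closed under
adjunction, and the $\tau_i$ and $t_i$ are self-adjoint. The lemma follows.
\end{proof}

\subsection{The Drinfeld--Kohno theorem}\label{ssDK}

Let $\OO=\C[[h]]$, and let $V_h=V[[h]]$ be the deformation of $V$ to a module
over the quantum group $\U_h\g$. By definition,
$E_n=K\otimes_\OO\End_{\U_h\g}(V_h^{\otimes n})$. The algebra $\U_h\g$ is twist
equivalent to the quasi-Hopf algebra defined by the KZ associator. This is due
to Drinfeld in case (L) (see \cite{DRINFELD} and \cite[ch.~XIX]{KASSEL}), and
to Geer \cite{GEER} in case (S). We use it in the following form. There are
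isomorphisms
$$
\End_{\U_h\g}(V_h^{\otimes n})\simeq\OO\otimes\fE_n,
$$
given by conjugation by operators congruent to $1$ modulo $h$, under which
$s_1$ acts by $\tau e^{ht/2}$, and the juxtaposition of $x\in E_k$ and
$y\in E_l$ becomes
$$
x\boxtimes y=\Phi_{k,l}^{-1}(x\otimes y)\Phi_{k,l}.
$$
Here $\Phi_{k,l}\in1+h\,\OO\otimes\fA_{k+l}$ is the change of bracketing. It is
given by a universal series in $ht$, it does not change when a scalar is added
to $t$, and $\Phi_{k,1}=1$. In particular the inclusion $E_n\subset E_{n+1}$ is
$x\mapsto x\otimes1$, and we omit it from the notation. Modulo $h$, the
(partial) quantum traces are the (partial) supertraces.

\begin{lemma}\label{lemA}
We have $A_n=K\otimes\fA_n$.
\end{lemma}

\begin{proof}
The operators $\tau$ and $t$ commute and are diagonalizable, and
$\tau e^{ht/2}$ takes distinct values on their joint eigenspaces. This proves
the case $n=2$. The $n-1$ copies $1\boxtimes(\OO\otimes\fA_2)\boxtimes1$
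generate an $\OO$-subalgebra of $\OO\otimes\fA_n$ which maps onto $\fA_n$
modulo $h$. By Nakayama's lemma it is $\OO\otimes\fA_n$.
\end{proof}

\section{The monoid preserving the Casimir tensor}

\subsection{Stable subspaces}

We call a graded subspace $U\subset V$ \emph{stable} if
$t(U\otimes U)\subset U\otimes U$. Then $U^{\otimes n}$ is an $\fA_n$-submodule
of $V^{\otimes n}$.

\begin{prop}\label{propfaces}
In case \textup{(L)}, or in case \textup{(S)} with $p=1$, let $U\neq0$ be
stable. There is an element $\gamma$ of a Cartan subalgebra of $\g_{\bar0}$,
on which all the roots are integers, such that $U$ is the top eigenspace of
$\gamma$ in $V$. Moreover $U$ is a simple module over the centralizer $\fl$ of
$\gamma$, and it is killed by the root spaces $\g_\beta$ with
$\beta(\gamma)>0$.
\end{prop}

\begin{proof}
Let $\fs=\{x\in\g\mid xU\subset U\}$ and $\fn=\fs^\perp$. We complete a
homogeneous basis of $\fs$ into a basis of $\g$ by homogeneous elements
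$x_1,\dots,x_k$. The corresponding elements $x^1,\dots,x^k$ of the dual basis
span $\fn$. Since $U$ is stable, $\sum_{i\leq k}\pm x_i\otimes x^i$ is zero in
$\Hom(U,V/U)\otimes\Hom(U,V)$. The $x_i$ are linearly independent in the first
factor, hence $\fn U=0$. In particular $\fn\subset\fs$, and $\fn$ is an
isotropic ideal of $\fs$.

We first prove that $\fs$ contains a Cartan subalgebra. On each simple ideal
of $\g_{\bar0}$, our form is a positive multiple of the Killing form; this is
where we use $p=1$. So the neutral element of an $\fsl_2$-triple is never
isotropic, and $\fn_{\bar0}$ is solvable by Levi's theorem. Let
$\fb=\h\oplus\fu$ be a Borel subalgebra of $\g_{\bar0}$ which contains it.
Taking orthogonals inside $\g_{\bar0}$, we get $\fs\supset\fb^\perp=\fu$, and
then
$$
\fn_{\bar0}+\fu=(\fs\cap\fb)^\perp=\fc\oplus\fu,
$$
where $\fc$ is the orthogonal of $\fs\cap\h$ in $\h$. It follows that
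$\fc\subset\fs\cap\h$, so $\fc$ is isotropic.

An element of $\h$ belongs to $\fs$ if and only if all the weights occurring in
the Pl\"ucker vector of $U$ agree on it. The differences of these weights lie
in the root lattice. Hence $\fs\cap\h$ and $\fc$ are spanned by rational
elements, that is by elements on which the roots are rational. Let $H\in\fc$
be rational. In case (L) we get $H=0$, because the form is definite on rational
elements. In case (S) we write $H=H'+a\zeta$, with $H'\in\fsl_m$ rational and
$a\in\Q$. For some $X\in\fu$, the element $H+X$ belongs to $\fn$ and kills $U$.
It has the same eigenvalues on $V$ as $H$, and these lie in $a\alpha+\Q$. Thus
$a=0$, and again $H=0$. We have proved that $\fc=0$, that is $\h\subset\fs$.

Therefore $\fs=\h\oplus\bigoplus_{\beta\in\Sigma}\g_\beta$ for a closed set of
roots $\Sigma$. If $\beta\notin\Sigma$, then $\g_{-\beta}\subset\fn\subset\fs$.
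So $\Sigma$ is a parabolic set, and $\Sigma=\{\beta\mid\beta(\gamma)\geq0\}$
for some $\gamma\in\h$ on which the roots are integers. (For $\fsl(m|1)$, the
matrix units lying in $\fs$ define a total preorder on the $m+1$ indices. We
represent it by an integral diagonal matrix, and we subtract a scalar matrix
to make the supertrace zero.) We now have $\g=\fn^-\oplus\fl\oplus\fn$
according to the sign of the eigenvalues of $\gamma$, and $\fs=\fl\oplus\fn$.

Let $U'\neq0$ be a graded $\fl$-submodule of $U$ on which $\gamma$ acts by a
scalar. Since $V$ is simple and $\fn U'=0$, we have $V=\U(\fn^-)U'$. Hence $U'$
is the whole top eigenspace of $\gamma$ in $V$. This applies to each eigenspace
of $\gamma$ in $U$, and then to each non-zero $\fl$-submodule of $U$, which
proves the proposition.
\end{proof}

\subsection{A finiteness property}

Let $P=\mathrm{Sym}(V^*\otimes V)$ be the algebra of polynomial functions on
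the superspace $\End(V)$, and let $\FF$ be its quotient by the entries of the
commutator $[g\otimes g,t]$. These are finitely generated supercommutative
algebras, so they are noetherian. In degree $n$ we have
$$
P_n=(V^{\otimes n})^*\otimes_{\fP_n}V^{\otimes n},\qquad
\FF_n=(V^{\otimes n})^*\otimes_{\fA_n}V^{\otimes n},
$$
the class of $\xi\otimes v$ being the function
$g\mapsto\langle\xi,g^{\otimes n}v\rangle$. The complex points of $\FF$ form
the monoid $\MM$ of the even $g\in\End(V)$ such that $g\otimes g$ commutes with
$t$. The image of any $g\in\MM$ is a stable subspace.

We view $R=P\otimes\FF$ as the algebra of functions of a pair $(\varphi,g)$,
and we let $u\in G_0$ act by $(\varphi,g)\mapsto(\varphi u^{-1},ug)$. The
composition $(\varphi,g)\mapsto\varphi g$ defines a morphism
$\mu:P\to R^{G_0}$.

\begin{prop}\label{propfinite}
In case \textup{(L)}, or in case \textup{(S)} with $p=1$, let $W$ be a
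finite-dimensional rational $G_0$-module. Then $(W\otimes R)^{G_0}$ is a
finitely generated $P$-module through $\mu$.
\end{prop}

\begin{proof}
The even part $R_{\bar0}$ is a finitely generated commutative algebra, over
which $W\otimes R$ is a finite module. Since $G_0$ is reductive, the algebra
$R_{\bar0}^{G_0}$ is finitely generated, and $(W\otimes R)^{G_0}$ is a finite
module over it. It remains to show that $R_{\bar0}^{G_0}$ is finite over the
subalgebra generated by the even entries of $\varphi g$.

Odd elements generate a nilpotent ideal. So the common zeros of these entries
are the pairs $(\varphi,g)$ with $\varphi$ even, $g\in\MM$ and $\varphi g=0$.
Consider such a pair, and let $U$ be the image of $g$. There is a cocharacter
$\kappa$ of $G_0$ which has weight $1$ on $U$ and negative weights on a
complement of $U$. Indeed, if $U=0$ we use the scalars. Otherwise we
exponentiate $2(\gamma-a)+1$, where $\gamma$ is given by proposition
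\ref{propfaces} and $a$ is its value on $U$. When $x\to0$ we have
$\kappa(x)g\to0$, and also $\varphi\kappa(x)^{-1}\to0$ because $\varphi(U)=0$.

Hence every homogeneous invariant of positive degree vanishes on these common
zeros. By the Nullstellensatz and the Reynolds operator, it has a power in the
ideal of $R_{\bar0}^{G_0}$ generated by the even entries of $\varphi g$. This
ideal thus has finite codimension, and the graded Nakayama lemma concludes the
proof.
\end{proof}

\section{Inductive description of $A_n$}\label{sectinductive}

We treat two towers at the same time. Throughout this section, either
$\fD_n=\fA_n$ and the assumptions of theorem \ref{theopres} hold, or
$\fD_n=\fE_n$ and we are in case (S). The second tower will be used only in
section \ref{sectskein}. We put $D_n=K\otimes\fD_n$, which is $A_n$ or $E_n$.
We write $D_{[i,j]}=1\boxtimes D_{j-i+1}\boxtimes1$ for the copy placed on the
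strands $i,\dots,j$, and we define $\fD_{[i,j]}$ and $\fP_{[i,j]}$ in the same
way with $\otimes$.

\subsection{The classical limit}

A \emph{classical module} is a sequence $M=(M_n)_{n\geq0}$ of
finite-dimensional $(\fP_n,\fD_n)$-bimodules, together with
$(\fP_n,\fD_n)$-linear maps $\iota:M_n\to M_{n+1}$, such that
\begin{equation}\label{eqflip}
\tau_{n+1}\,\iota^2(x)=\iota^2(x)\,\tau_{n+1}\qquad(x\in M_n).
\end{equation}
A submodule is a sequence of sub-bimodules preserved by $\iota$. We call $M$
noetherian if its submodules satisfy the ascending chain condition. They are
then all finitely generated. We put
$$
\Gamma(M)=\bigoplus_n\ (V^{\otimes n})^*\otimes_{\fP_n}M_n\otimes_{\fD_n}
V^{\otimes n}.
$$
Its part of degree $n$ is a quotient of $M_n\otimes(V^*\otimes V)^{\otimes n}$,
and $\iota$ induces maps
$\Gamma(M)_n\otimes(V^*\otimes V)\to\Gamma(M)_{n+1}$. By \eqref{eqflip}, these
make $\Gamma(M)$ into a graded $P$-module.

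\begin{lemma}\label{lemGamma}
If $\Gamma(M)$ is a finitely generated $P$-module, then $M$ is noetherian. This
holds in particular when $M$ is finitely generated.
\end{lemma}

\begin{proof}
The algebras $\fP_n$ and $\fD_n$ are semisimple and act faithfully on
$V^{\otimes n}$. So $\Gamma$ is exact and kills no non-zero module. A strictly
increasing chain in $M$ therefore gives one in $\Gamma(M)$, and $P$ is
noetherian. If $M$ is finitely generated, then
$M_{n+1}=\fP_{n+1}\iota(M_n)\fD_{n+1}$ for $n$ large, whence
$\Gamma(M)_{n+1}=\Gamma(M)_nP_1$.
\end{proof}

\begin{prop}\label{propbimod}
For every $k\geq0$ there is an integer $\ell=\ell(k)\geq k$ such that, for all
$n\geq\ell$,
$$
\fD_n=\fP_{[k+1,n]}\,\fD_\ell\,\fD_{[k+1,n]}\qquad\text{and}\qquad
D_n=D_{[k+1,n]}\,D_\ell\,D_{[k+1,n]}.
$$
\end{prop}

\begin{proof}
The second formula follows from the first one by Nakayama's lemma. Let $M$ be
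the classical module $M_n=\fD_{k+n}$, where $\fP_n$ and $\fD_n$ act on the last
$n$ factors and $\iota$ is the inclusion. The first formula says that $M$ is
finitely generated. We prove that it is noetherian. Let
$W=\End(V^{\otimes k})$.

Suppose that $\fD_n=\fA_n$. Then $M$ is a submodule of the classical module
$$
H_n=\bigl(W\otimes V^{\otimes n}\otimes(V^{\otimes n})^*\bigr)^{G_0}
$$
of all the $G_0$-invariant endomorphisms of $V^{\otimes(k+n)}$. Since $G_0$ is
reductive, we have $\Gamma(H)_n=(W\otimes P_n\otimes\FF_n)^{G_0}$. Since $G_0$
contains the scalars, this gives $\Gamma(H)=(W\otimes R)^{G_0}$. The map
$\iota$ inserts the identity $\sum_iv_i\otimes v_i^*$ of $V$. So
$\xi\otimes v\in P_1$ acts as the multiplication by
$\sum_i(\xi\otimes v_i)\otimes(v_i^*\otimes v)=\mu(\xi\otimes v)$. By
proposition \ref{propfinite} and lemma \ref{lemGamma}, $H$ is noetherian, and
so is $M$.

Suppose that $\fD_n=\fE_n$. Then
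$M_n=\Hom_\g(V^{\otimes n},W\otimes V^{\otimes n})$. As $V^{\otimes n}$ is
semisimple, the evaluation map
$M_n\otimes_{\fE_n}V^{\otimes n}\to W\otimes V^{\otimes n}$ is injective. Hence
$\Gamma(M)$ is a $P$-submodule of $W\otimes P$, and lemma \ref{lemGamma}
applies.
\end{proof}

For $k=1$, this is the general form of the bimodule decomposition found in
\cite{MW} for the Links--Gould algebras.

\subsection{$D_n$ as a $D_{n-1}$-bimodule}

We now bound the relations of these bimodules. A \emph{quantum module} is a
sequence of $D_n$-bimodules $M_n$ over $K$, not necessarily of finite
dimension, together with $D_n$-bimodule maps $\iota:M_n\to M_{n+1}$, such that
$\iota^k(x)$ commutes with $D_{[n+1,n+k]}$ for all $x\in M_n$ and $k\geq1$. The
free quantum module on one generator of degree $j$ is given by
$$
F^j_n=D_n\otimes_{D_{[j+1,n]}}D_n\quad(n\geq j),\qquad F^j_n=0\quad(n<j).
$$

\begin{lemma}\label{lemfree}
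The quantum module $F^j$ is noetherian. Consequently, every finitely generated
quantum module is finitely presented.
\end{lemma}

\begin{proof}
Let $\omega=1\otimes1$ be the generator, and let
$\Lambda_n=(\OO\otimes\fD_n)\,\omega\,(\OO\otimes\fD_n)$. This is a lattice in
the finite-dimensional space $F^j_n$, and $\Lambda/h\Lambda$ is a classical
module. The class $\bar\omega$ commutes with $\fD_{[j+1,n]}$. By proposition
\ref{propbimod} we get, for $n\geq\ell=\ell(j)$,
$$
\Lambda_n/h\Lambda_n=\fD_n\,\bar\omega\,\fD_n
=\fP_n\,(\fD_\ell\,\bar\omega)\,\fD_n.
$$
So $\Lambda/h\Lambda$ is finitely generated, and it is noetherian by lemma
\ref{lemGamma}.

If $M$ is a submodule of $F^j$, the image of $M\cap\Lambda$ in
$\Lambda/h\Lambda$ is a classical submodule, whose part of degree $n$ has
dimension $\dim_KM_n$. A strictly increasing chain in $F^j$ thus gives one in
$\Lambda/h\Lambda$. This proves the first assertion. The second one follows,
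because a finite direct sum of noetherian modules is noetherian.
\end{proof}

\begin{theor}\label{theoamalgam}
There is an integer $N\geq2$ with the following property. Let $n>N$, let $Q$ be
a $K$-algebra, and let $f:D_{[1,n-1]}\to Q$ and $f':D_{[2,n]}\to Q$ be algebra
morphisms. Assume that they agree on $D_{[2,n-1]}$, and that $f(D_{[1,i]})$
commutes with $f'(D_{[i+1,n]})$ for $1\leq i<n$. Then they extend to an algebra
morphism $D_n\to Q$.
\end{theor}

\begin{proof}
Let $M$ be the quantum module $M_i=D_{1+i}$, where $D_i$ acts on the last $i$
strands. It is finitely generated by proposition \ref{propbimod}, hence
finitely presented by lemma \ref{lemfree}. Put $j=\ell(1)$. We choose
$N\geq\max(2,\ell(j))$ such that $M$ has a presentation whose generators and
relations have degree less than $N$.

Define $M'_i=M_i$ for $i\leq n-2$, $M'_{n-1}=Q$, and $M'_i=0$ for $i\geq n$. We
let $D_{n-1}$ act on both sides of $Q$ through $f'$, and we take $f$ for the
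map $\iota:M'_{n-2}\to M'_{n-1}$. The assumptions on $f$ and $f'$ say that $M'$
is a quantum module. The generators of $M$ belong to $M'$ and satisfy the
relations of $M$ there. So there is a morphism $M\to M'$ which is the identity
in degrees at most $n-2$. In degree $n-1$, it is a map of
$D_{[2,n]}$-bimodules $\psi:D_n\to Q$ which extends $f$. Since $\psi(1)=1$, it
also extends $f'$.

The $a\in D_n$ such that $\psi(ax)=\psi(a)\psi(x)$ for all $x$ form a
subalgebra, which contains $D_{[2,n]}$. As $D_n=D_{[2,n]}D_jD_{[2,n]}$, it
suffices to show that it contains $D_j$. Let $a\in D_j$. By proposition
\ref{propbimod}, we may assume that $x=uyv$, with $u,v\in D_{[j+1,n]}$ and
$y\in D_{\ell(j)}\subset D_{n-1}$. Then
$$
\psi(ax)=\psi\bigl(u(ay)v\bigr)=f'(u)f(a)f(y)f'(v)=f(a)\psi(x),
$$
because $f(a)$ commutes with $f'(u)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theopres}]
Let $\mathcal K_n$ be the kernel of $KB_n\to A_n$. For $n>N$, let $Q$ be the
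quotient of $KB_n$ by the ideal generated by $\mathcal K_{n-1}$. The inclusion
$B_{n-1}\subset B_n$ induces $f:A_{[1,n-1]}\to Q$. The shifted inclusion
$s_i\mapsto s_{i+1}$ is conjugate to it in $B_n$, so it induces
$f':A_{[2,n]}\to Q$. By the braid relations, theorem \ref{theoamalgam} applies.
It provides a morphism $A_n\to Q$ with $s_i\mapsto s_i$, which is inverse to
the projection $Q\to A_n$.

By induction, $\mathcal K_N$ generates $\mathcal K_n$ for all $n\geq N$.
Finally, $\mathcal K_N$ has finite codimension in a finitely generated algebra,
so it is finitely generated as an ideal.
\end{proof}

\section{The image of the morphism $KB_n\to E_n$}\label{sectimage}

\subsection{Ideals of the tower}

In this subsection $(\g,V)$ is any pair of type (L) or (S). An \emph{ideal of
the tower} is a sequence $I$ of two-sided ideals $I_n\subset\fA_n$, $n\geq1$,
with $I_n\subset I_{n+1}$. We denote by $(e)$ the one generated by an element
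$e$. The product $II'$ is the one generated by the $x\otimes y$, for $x\in I_k$
and $y\in I'_l$.

We write $V^{\otimes n}=\bigoplus_\nu S_\nu\otimes X_\nu$, where the $S_\nu$ are
the simple $\fA_n$-modules. Then $\FF_n=\bigoplus_\nu X_\nu^*\otimes X_\nu$. We
write $\nu\in I$ when $I_nS_\nu\neq0$, and we put
$$
J(I)=\bigoplus_{n}\ \bigoplus_{\nu\in I}X_\nu^*\otimes X_\nu\subset\FF.
$$
Clearly $I\subset I'$ if and only if $J(I)\subset J(I')$. The space $J(I)$ is
spanned by the functions $g\mapsto\langle\xi,xg^{\otimes n}v\rangle$ with
$x\in I_n$. It is therefore an ideal of $\FF$, and $J(II')=J(I)J(I')$.

Let $G$ be the stabilizer of $t$ in the algebraic (super)group $\GL(V)$. Its
coordinate ring is $\FF[\delta^{-1}]$, where $\delta$ is the product of the
determinants of the two even blocks of $g$. The $X_\nu$ are $G$-modules, and
$X_\nu^*\otimes X_\nu$ maps onto the space of their matrix coefficients. In
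case (L), $\delta=\det$, and $G$ is reductive because it is closed under
adjunction.

Let $(a|b)$ be the dimension of $V$, and let $\eps$ be the image of a Young
idempotent of shape $((b+1)^a,b)$. By the hook theorem \cite{BR}, a Schur
functor of shape $\pi$ is non-zero on $\C^{a'|b'}$ exactly when
$\pi_{a'+1}\leq b'$. So $\eps\neq0$, but $\eps$ vanishes on the tensor power of
any proper graded subspace of $V$. We put $e_k=\eps^{\otimes k}$. In case (L),
$\eps$ is the antisymmetrizer on $d=\dim V$ strands, and
$J((e_k))=\det^k\FF$.

\begin{prop}\label{propdeep}
There is an integer $r\geq1$ such that the matrix coefficients of the $X_\nu$,
for $\nu\in(e_r)$, are linearly independent functions on $G$. For every $n$
such that $e_r\in\fA_n$, we have
$$
e_r\,\fA_n\,e_r=e_r\End_G(V^{\otimes n})\,e_r.
$$
\end{prop}

\begin{proof}
The kernel of $\FF\to\FF[\delta^{-1}]$ is finitely generated, so it is killed
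by some power $\delta^s$. If $\delta^sy$ belongs to this kernel, so does $y$,
and $\delta^sy=0$. Thus $\delta^s\FF$ embeds into $\FF[\delta^{-1}]$. The ideal
$J((\eps))$ vanishes at the singular elements of $\MM$. By the Nullstellensatz,
and because odd elements are nilpotent, $J((e_r))=J((\eps))^r$ is contained in
$\delta^s\FF$ for some $r$. This is the first assertion. It implies that the
$G$-endomorphisms of
$e_rV^{\otimes n}=\bigoplus_{\nu\in(e_r)}e_rS_\nu\otimes X_\nu$ are the
elements of $\bigoplus_\nu\End(e_rS_\nu)=e_r\fA_ne_r$.
\end{proof}

\begin{lemma}\label{lemG}
In case \textup{(S)}, and under the assumptions of theorem \ref{theosurj}, we
have $G(\C)=G_0$ and $\End_G(V^{\otimes n})=\fE_n$.
\end{lemma}

\begin{proof}
We may assume that $V$ is non-trivial, so that $\g\subset\End(V)$. Then $\g$ is
the span of the tensor factors of $t$. Hence $G(\C)$ and $\Lie G$ normalize
$\g$. Let $u\in G(\C)$. We show that $\Ad u$ is induced on $\g$ by an element
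of $G_0$; then $u\in G_0$ by Schur's lemma.

In case (L), $\Ad u$ preserves the isomorphism class of $V$, so it is inner by
assumption. In case (S), $\Ad u$ preserves the line $\C\zeta$, and it fixes
$\zeta$ because the ordinary trace of $\zeta$ on $V$ is not zero. It therefore
preserves $\g_+$ and $\g_-$. It also preserves $\fsl_m$ and $\fsl_p$, as
$m\neq p$. Since it preserves the class of the module
$\g_+=\C^m\otimes(\C^p)^*$, it is inner on both of them, and we may assume that
it is the identity on $\g_{\bar0}$. It then acts on $\g_\pm$ by two mutually
inverse scalars, so it is induced by an element of $\exp\C\zeta$.

In case (S), $\operatorname{ad}\zeta$ is invertible on the odd part of
$\End(V)$. So the odd part of $\Lie G$ is contained in
$[\zeta,\Lie G]\subset\g$, and $\Lie G=\C\oplus\g$. The lemma follows, because
an even operator is $G$-equivariant as soon as it commutes with $G(\C)$ and
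with $\Lie G$ (see \cite{MASUOKA}).
\end{proof}

\subsection{Proof of theorem \ref{theosurj}}

Here $G=G_0$. We call a simple $G$-module \emph{$k$-divisible} if it occurs in
$\det^k\otimes V^{\otimes n'}$ for some $n'\geq0$. We claim that, for some
integer $l$, no $X_\nu$ with $\nu\notin(e_r)$ has an $(l+1)$-divisible
constituent.

We let $G$ act on $\FF$ by left translations, that is through the factors
$(V^{\otimes n})^*$. Let $\fr\subset\FF$ be the ideal of the functions which
vanish at all the singular elements of $\MM$. The image $U$ of such an element
is a proper stable subspace. By proposition \ref{propfaces}, $U^{\otimes n}$ is
zero or is an eigenspace of an element of $\g$, so it is preserved by $\fE_n$.
It is killed by $\eps$, hence by the ideal of $\fE_n$ generated by $\eps$. This
ideal contains the isotypic projector of every $1$-divisible module. It follows
that, if $L'$ is simple and its dual occurs in $\FF/\fr$, then $L'$ is not
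$1$-divisible.

We have $\fr^k\subset\det^r\FF$ for some $k$. We choose $l$ such that the
ideals $\fr^i$, for $0\leq i<k$, are generated in degrees at most $l$. Then
$\fr^i/\fr^{i+1}$ is a quotient of
$\bigoplus_{j\leq l}(\fr^i)_j\otimes\FF/\fr$. Let $L$ be a constituent of some
$X_\nu$ with $\nu\notin(e_r)$. Its dual occurs in $\FF/\det^r\FF$. Hence $L$
occurs in $V^{\otimes j}\otimes L'$, with $j\leq l$ and with $L'$ simple and
not $1$-divisible. So $L'$ occurs in $(V^*)^{\otimes j}\otimes L$. As
$\det\otimes V^*\simeq\Lambda^{d-1}V$, the module $L$ cannot be
$(l+1)$-divisible. This proves the claim.

Let $c=d(l+1)$, and let $L$ be a simple $\g$-module which occurs in
$V^{\otimes(n-c)}$. Since $\g$ acts trivially on $\det$, the module $L$ occurs
in $V^{\otimes n}$, where it is $(l+1)$-divisible. By the claim, it can occur
only in the $X_\nu$ with $\nu\in(e_r)$. These are simple and pairwise
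non-isomorphic by proposition \ref{propdeep}. So the $L$-isotypic component of
$V^{\otimes n}$ is $S_\nu\otimes X_\nu$ for a single $\nu$, and the block of
$\fE_n$ attached to $L$ is $\End(S_\nu)\subset\fA_n$. We conclude by lemma
\ref{lemA}. \qed

\section{Markov traces}\label{sectmarkov}

In this section we are in case (L), and $\la$ is the highest weight of $V$. Let
$\vartheta\in K^\times$. A \emph{Markov trace of parameter $\vartheta$} is a
family of traces $\Tr_n$ on the $A_n$, $n\geq1$, with values in a fixed
$K$-vector space, such that
$\Tr_{n+1}(xs_n^{\pm1})=\vartheta^{\pm1}\Tr_n(x)$ for $x\in A_n$. The quantum
trace $\qtr$ is a Markov trace of parameter
$$
\theta=e^{h(\la,\la+2\rho)/2},
$$
and it satisfies $\qtr_{n+1}(x)=[V]\qtr_n(x)$.

We take $r$ as in proposition \ref{propdeep}, and we put $e=e_{r+1}\in\fA_c$,
where now $c=d(r+1)$. This idempotent has rank $1$. Hence $eA_ce=Ke$, and
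$\qtr_c(e)\equiv1$ modulo $h$.

\begin{lemma}\label{lemtrace}
Let $\Tr$ be a Markov trace of parameter $\vartheta$. For $n\geq c$,
$x\in eA_ne$ and both choices of sign,
$$
\Tr_n(x)=(\vartheta/\theta)^{\pm(n-c)}\,
\frac{\qtr_n(x)}{\qtr_c(e)}\,\Tr_c(e).
$$
In particular, the values of $\Tr$ on $K\otimes(e)$ are multiples of
$\Tr_c(e)$, and they are zero if $\vartheta^2\neq\theta^2$.
\end{lemma}

\begin{proof}
We first show that $e\fA_{n+1}e=e\fA_n\tau_n\fA_ne$. Let $Y=eV^{\otimes n}$ and
$Z=e_rV^{\otimes(n-1)}$. Since $\det\otimes V^*\simeq\Lambda^{d-1}V$, the
$G$-module $Y\otimes V^*$ is a direct summand of $Z$. Let
$x\in e\fA_{n+1}e\subset\End_G(Y\otimes V)$. Its transpose with respect to the
last factor is a $G$-endomorphism of $Y\otimes V^*$, so it factors as
$Y\otimes V^*\to Z\to Y\otimes V^*$. These two maps correspond to
$G$-morphisms $a:Y\to Z\otimes V$ and $b:Z\otimes V\to Y$. In a basis $(v_i)$
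of $V$, we write $a(y)=\sum_ia_i(y)\otimes v_i$ and $b(w\otimes v_j)=b_j(w)$.
The factorization then reads
$$
x(y\otimes v_j)=\sum_ib_ja_i(y)\otimes v_i,
$$
that is $x=b\tau_na$. Both $Y$ and $Z\otimes V$ are summands of
$e_rV^{\otimes n}$, so $a\in\fA_ne$ and $b\in e\fA_n$ by proposition
\ref{propdeep}.

Since $s_n^{\pm1}\equiv\tau_n$ modulo $h$, Nakayama's lemma gives
$eA_{n+1}e=eA_ns_n^{\pm1}A_ne$ for each of the two signs. For $b\in eA_n$ and
$a\in A_ne$ we have $\Tr_{n+1}(bs_n^{\pm1}a)=\vartheta^{\pm1}\Tr_n(ba)$, with
$ba\in eA_ne$. The same holds for $\qtr$ with $\theta$ in place of $\vartheta$,
and the formula follows by induction on $n$.

For the last assertion, we note that $\Tr_n(aeb)=\Tr_n(ebae)$. If
$\vartheta^2\neq\theta^2$, comparing the two signs for $n=c+1$ and $x=e$ gives
$\Tr_c(e)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theomarkov}]
Let $S$ be the $K$-vector space spanned by the non-empty framed oriented links,
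modulo the following relations: a positive curl is a factor $\theta$, adding a
split trivial component is a factor $z$, and the closure of any element of the
kernel of $KB_n\to A_n$ is zero. Taking closures is a Markov trace
$x\mapsto\widehat x$ of parameter $\theta$ with values in $S$. By the theorems
of Alexander and Markov, the families of traces in the statement are the linear
forms on $S$. Split union makes $S$ into a commutative algebra, whose unit is
$z^{-1}$ times the unknot.

The closures of the elements of $K\otimes(e)$ span an ideal of $S$, which is
$K\widehat e$ by lemma \ref{lemtrace}. We claim that it is all of $S$. The
theorem follows from this. Indeed $\dim S\leq1$, the lemma for $n=c+1$ gives
$z\widehat e=[V]\widehat e$, and the quantum trace is a non-zero solution when
$z=[V]$.

Suppose that the claim is false. Then there is a morphism $\chi$ from $S$ to a
field extension of $K$ such that $\chi(\widehat e)=0$. We say that $\chi$
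\emph{kills} an ideal $I$ of the tower if it vanishes on the closures of
$K\otimes I$. The closure of $x\boxtimes y$ is the product of the closures, and
$x\boxtimes y$ is conjugate to $x\otimes y$ by section \ref{ssDK}. Hence, if
$\chi$ kills $II'$, it kills $I$ or $I'$.

For a stable subspace $U$, let $I_U$ be the ideal of the tower formed by the
annihilators of the $U^{\otimes n}$. We have $I_V=0$. We choose a stable $U$ of
minimal dimension such that $\chi$ kills $I_U$. Then $U\neq0$, since $\chi$
does not vanish on the unknot.

Let $\gamma$ and $\fl$ be as in proposition \ref{propfaces}. We choose the
positive roots so that $\gamma$ is dominant; then $U$ contains the highest
weight vector. The pair $([\fl,\fl],U)$ is of type (L). On $U\otimes U$, the
operator $t$ is the Casimir tensor of $[\fl,\fl]$ plus the scalar
$(\la_0,\la_0)$, where $\la_0$ is the restriction of $\la$ to the centre of
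$\fl$. By section \ref{ssDK} and lemma \ref{lemA}, the quotient of the tower
$(A_n)$ by $K\otimes I_U$ is the tower attached to $([\fl,\fl],U)$, with the
generators $s_i$ multiplied by $e^{h(\la_0,\la_0)/2}$. So $\chi$ defines a
Markov trace for $([\fl,\fl],U)$. The ratio between its parameter and that of
the quantum trace of this pair is
$$
\exp\Bigl(\frac h2\sum_{\beta(\gamma)>0}(\la,\beta)\Bigr).
$$
The terms of this sum are non-negative. If they all vanish, then $\fn^-$ kills
the highest weight vector, hence all of $U$, and $U=V$. Let $e_U$ be the
idempotent $e$ of the pair $([\fl,\fl],U)$. We conclude that $\chi$ kills the
ideal $(e_U)$ of the quotient tower, by lemma \ref{lemtrace} if $U\neq V$, and
by assumption if $U=V$.

We now work with the pair $([\fl,\fl],U)$ and with its algebra $\FF$. By
proposition \ref{propfaces}, a stable subspace is a sum of weight spaces for
some Cartan subalgebra. So there are finitely many of them up to conjugacy, and
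the proper stable subspaces $U'\subset U$, including $0$, give finitely many
ideals $I_{U'}$. Let $I$ be their product. The ideal $J(I_{U'})$ vanishes at
every $g\in\MM$ with image $U'$, so $J(I)$ vanishes wherever $\det$ does. Since
$J((e_U))$ is generated by a power of $\det$, the Nullstellensatz shows that
some power of $I$ is contained in $(e_U)$. Hence $\chi$ kills one of the
$I_{U'}$. This contradicts the minimality of $U$.
\end{proof}

Together with theorem \ref{theopres}, the equality $\dim S=1$ gives the
following.

\begin{cor}
In case \textup{(L)}, impose the skein relations $r_1,\dots,r_k$, the value
$\theta$ for a positive curl, and the value $[V]$ for a split trivial
component. Then every non-empty framed oriented link is equal to a unique
multiple of the unknot. The coefficient is its Reshetikhin--Turaev invariant
divided by $[V]$.
\end{cor}

\section{Skein relations for the Links--Gould invariants}\label{sectskein}

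In this section we are in case (S). For $n\geq1$, let $T_n$ be the $K$-algebra
spanned by the isotopy classes of $n$-tangles. The Reshetikhin--Turaev functor
gives morphisms $T_n\to E_n$. We denote by $\cl$ both the closure of the first
strand $T_n\to T_{n-1}$ and the corresponding partial quantum trace
$E_n\to E_{n-1}$.

\begin{prop}\label{propfull}
The morphism $T_n\to E_n$ is surjective for all $n\geq1$.
\end{prop}

\begin{proof}
Let $k$ be the number of strands of $e_r$, and let $X=e_rV^{\otimes k}\neq0$.
By proposition \ref{propdeep} and lemma \ref{lemG}, the algebra $\fA_{k+n}$
contains
$$
\End_\g(X\otimes V^{\otimes n})\simeq
\Hom_\g(V^{\otimes n},X^*\otimes X\otimes V^{\otimes n}).
$$
On this space, the partial supertrace over the first $k$ factors is induced by
the surjection $X^*\otimes X\to\C$. Since $V^{\otimes n}$ is projective, its
image is $\fE_n$. By lemma \ref{lemA} and Nakayama's lemma, we get
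$\cl^k(A_{k+n})=E_n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theoskein}]
We apply section \ref{sectinductive} to the tower $D_n=E_n$. Let
$N\geq\ell(1)$ be as in theorem \ref{theoamalgam}. For $1\leq n\leq N$, we
choose a linear section $\psi_n:E_n\to T_n$ of the Reshetikhin--Turaev
morphism, in such a way that $\psi_n(1)=1$ and that $\psi_2(s_1)$ is the
positive crossing. We impose the skein relations
\begin{equation}\label{eqskein}
\begin{gathered}
\psi_n(xy)=\psi_n(x)\psi_n(y),\qquad
\psi_{i+j}(x\boxtimes y)=\psi_i(x)\boxtimes\psi_j(y),\\
\cl\psi_n(x)=\psi_{n-1}(\cl x),
\end{gathered}
\end{equation}
where all the indices lie between $1$ and $N$, and where $x$ and $y$ run
through bases. These are finitely many relations, and they hold after applying
the Reshetikhin--Turaev functor. Let $\overline T_n$ be the resulting skein
module of $n$-tangles. By proposition \ref{propfull}, it maps onto $E_n$.

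We construct by induction algebra morphisms $\psi_n:E_n\to\overline T_n$, for
$n>N$, such that \eqref{eqskein} still holds. The morphisms
$x\mapsto\psi_{n-1}(x)\boxtimes1$ on $E_{[1,n-1]}$ and
$1\boxtimes x\mapsto1\boxtimes\psi_{n-1}(x)$ on $E_{[2,n]}$ satisfy the
assumptions of theorem \ref{theoamalgam}, by the second relation on fewer
strands. They extend to a morphism $\psi_n$, which satisfies the first two
relations by construction. By proposition \ref{propbimod}, $E_n$ is spanned by
the $x=(1\boxtimes u)\,y\,(1\boxtimes v)$ with $u,v\in E_{n-1}$ and $y\in E_N$.
For such an element,
$$
\cl\psi_n(x)=\psi_{n-1}(u)\,\bigl(\cl\psi_N(y)\boxtimes1\bigr)\,\psi_{n-1}(v)
=\psi_{n-1}(\cl x),
$$
and this is the third relation.

The images of the $\psi_n$ thus contain all the braids and all their partial
closures. Moreover a curl is a non-zero scalar, by the third relation for
$x=s_1$. Now every $n$-tangle is, up to framing, a partial closure of a braid.
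This is proved like Alexander's theorem: we turn each crossing so that both of
its strands point upwards, we lift the descending arcs to distinct heights
above the diagram, and we pull them to the left. Hence $\psi_n$ is surjective.
So $\dim\overline T_n\leq\dim E_n$, and $\overline T_n\to E_n$ is an
isomorphism.

In particular, every $1$-tangle is a multiple of the trivial one modulo
\eqref{eqskein}, and the coefficient is by definition the Links--Gould
invariant of its closure. So a link invariant satisfying \eqref{eqskein} is a
multiple of the Links--Gould invariant. Conversely, the latter does not depend
on the point at which the link is opened \cite{GP}. Opening it outside the ball
in which a relation is applied shows that it satisfies \eqref{eqskein}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANGHEL} C. A.-M. Anghel, \emph{A combinatorial description of the
centralizer algebras connected to the Links--Gould invariant}, Algebr. Geom.
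Topol. 21 (2021).

\bibitem{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications
to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64
(1987).

\bibitem{BW} J. Birman, H. Wenzl, \emph{Braids, link polynomials and a new
algebra}, Trans. Amer. Math. Soc. 313 (1989).

\bibitem{BER} E. Bodish, B. Elias, D. E. V. Rose, \emph{Type $B$ webs},
arXiv:2607.13252.

\bibitem{BERT} E. Bodish, B. Elias, D. E. V. Rose, L. Tatham, \emph{Type $C$
webs}, arXiv:2103.14997.

\bibitem{CKM} S. Cautis, J. Kamnitzer, S. Morrison, \emph{Webs and quantum skew
Howe duality}, Math. Ann. 360 (2014).

\bibitem{CEF} T. Church, J. Ellenberg, B. Farb, \emph{FI-modules and stability
for representations of symmetric groups}, Duke Math. J. 164 (2015).

\bibitem{CPVZ} N. Cramp\'e, L. Poulain d'Andecy, L. Vinet, M. Zaimi,
\emph{Askey--Wilson braid algebra and centralizer of $U_q(\fsl_2)$},
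arXiv:2206.11150.

\bibitem{DEWIT} D. De Wit, \emph{An infinite suite of Links--Gould invariants},
J. Knot Theory Ramifications 10 (2001).

\bibitem{DRINFELD} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math.
J. 1 (1990).

\bibitem{FRT} L. D. Faddeev, N. Yu. Reshetikhin, L. A. Takhtajan,
\emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1
(1990).

\bibitem{SKEINLG} S. Garoufalidis, M. Harper, R. Kashaev, B.-M. Kohli, J. Song,
G. Tahar, \emph{Skein theory for the Links--Gould polynomial},
arXiv:2505.19251.

\bibitem{COLLG} S. Garoufalidis, M. Harper, R. Kashaev, B.-M. Kohli, E. Wagner,
\emph{On the colored Links--Gould polynomial}, arXiv:2509.10911.

\bibitem{GY} S. Garoufalidis, T. Yu, \emph{Skein theory for $\fsl_{2|1}$-webs},
arXiv:2611.38805.

\bibitem{GEER} N. Geer, \emph{Etingof--Kazhdan quantization of Lie
superbialgebras}, Adv. Math. 207 (2006).

\bibitem{GP} N. Geer, B. Patureau-Mirand, \emph{Multivariable link invariants
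arising from Lie superalgebras of type I}, J. Knot Theory Ramifications 19
(2010).

\bibitem{HX} J. Hu, Z. Xiao, \emph{On tensor spaces for
Birman--Murakami--Wenzl algebras}, J. Algebra 324 (2010).

\bibitem{JIMBO} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$,
Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).

\bibitem{KAC} V. G. Kac, \emph{Representations of classical Lie superalgebras},
in Lecture Notes in Math. 676, Springer, 1978.

\bibitem{KASSEL} C. Kassel, \emph{Quantum groups}, Graduate Texts in Math. 155,
Springer, 1995.

\bibitem{KT} V. Kodiyalam, S. Tupurani, \emph{Universal skein theory for finite
depth subfactor planar algebras}, Quantum Topol. 2 (2011).

\bibitem{KUP} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math.
Phys. 180 (1996).

\bibitem{LZ} G. I. Lehrer, R. B. Zhang, \emph{Strongly multiplicity free
modules for Lie algebras and quantum groups}, J. Algebra 306 (2006).

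\bibitem{LZBRAUER} G. I. Lehrer, R. B. Zhang, \emph{The Brauer category and
invariant theory}, J. Eur. Math. Soc. 17 (2015).

\bibitem{MAXCUBIC} I. Marin, \emph{A maximal cubic quotient of the braid
algebra}, arXiv:1811.04964.

\bibitem{MW} I. Marin, E. Wagner, \emph{A cubic defining algebra for the
Links--Gould polynomial}, Adv. Math. 248 (2013); arXiv:1203.5981.

\bibitem{MASUOKA} A. Masuoka, \emph{Harish-Chandra pairs for algebraic affine
supergroup schemes over an arbitrary field}, Transform. Groups 17 (2012).

\bibitem{PUTMAN} A. Putman, \emph{Stability in the homology of congruence
subgroups}, Invent. Math. 202 (2015).

\bibitem{SNOWDEN} A. Snowden, \emph{Syzygies of Segre embeddings and
$\Delta$-modules}, Duke Math. J. 162 (2013).

\end{thebibliography}

\end{document}
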